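\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BO}{\mathrm{BO}}
\newcommand{\OSC}{\mathrm{OSC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ZA}{\mathscr A}
\newcommand{\ZB}{\mathscr B}
\newcommand{\ZC}{\mathscr C}
\newcommand{\ZG}{\mathscr G}
\newcommand{\ZK}{\mathcal K}
\newcommand{\ZL}{\mathcal L}
\newcommand{\ZU}{\mathbb U}
\newcommand{\ZV}{\mathbb V}
\newcommand{\ZI}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sparse domination of bounded oscillation operators]
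{A short proof of sparse domination for bounded oscillation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25}
\keywords{Bounded oscillation operators, ball-basis, sparse domination, covering lemma}

\begin{document}

\begin{abstract}
Bounded oscillation ($\BO$) operators act on abstract measure spaces with a
ball-basis, which need not be doubling. Karagulyan proved that these operators
and their maximal truncations admit a pointwise sparse bound whose overlap
function decays exponentially. We give a short self-contained proof of this
theorem in its full generality. The earlier argument grows a tree of stopping
balls and then prunes it until it becomes sparse. Here a single greedy selection
produces a family that is sparse by definition, and the tree is read off from it
afterwards.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

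\subsection{Ball-bases and bounded oscillation operators}
The purpose of this note is to simplify the proof of the sparse domination
theorem \cite[Theorem 1.1]{Kar2}. That theorem applies at once to
Calder\'on--Zygmund operators, Carleson type operators, martingale transforms
and Riesz potentials. We begin with its setting, which is due to Karagulyan
\cite{Kar1,Kar2}.

\begin{definition}
A \emph{ball-basis} of a measure space $(X,\mu)$ is a family $\ZB$ of measurable
sets, called balls, with the following properties.
\begin{enumerate}
\item[B1)] Every ball has finite positive measure.
\item[B2)] Any two points of $X$ lie in a common ball.
\item[B3)] Given a measurable set $E$ and $\varepsilon>0$, some finite or
countable union of balls $U$ satisfies $\mu(E\bigtriangleup U)<\varepsilon$.
\item[B4)] There is a constant $\ZK$ such that, for every ball $B$, the set
\[
B^*=\bigcup\{A\in\ZB:\ A\cap B\ne\varnothing,\ \mu(A)\le 2\mu(B)\}
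\]
lies in a ball $[B]$ with $\mu([B])\le\ZK\mu(B)$.
\end{enumerate}
\end{definition}

We fix one hull-ball $[B]$ for each $B$. As in \cite{Kar2}, all unions of balls
are assumed to be measurable.

Fix Banach spaces $\ZU$, $\ZV$, with both norms written $\|\cdot\|$, and
parameters $r>0$, $\varrho\ge\rho>0$. For a set $E$ of finite positive measure
and a ball $B$ put
\begin{gather*}
\langle f\rangle_E=\frac1{\mu(E)^\rho}\Big(\int_E\|f\|^r\Big)^\varrho,\qquad
\langle f\rangle^*_B=\sup_{A\in\ZB,\ A\supset B}\langle f\rangle_A,\\
\OSC_B(f)=\esssup_{x,x'\in B}\|f(x)-f(x')\|.
\end{gather*}

\begin{definition}
Let $T:L^r(X,\ZU)\to L^0(X,\ZV)$ be sublinear, in the sense that
$\|T(f+g)\|\le\|Tf\|+\|Tg\|$. It is a \emph{$\BO$ operator} if there are
constants $\ZL_0,\ZL_1,\ZL_2$ for which the following hold.
\begin{enumerate}
\item[T0)] For every ball $B$, every $f$ and every $\lambda>0$,
\[
\mu\{x\in B:\ \|T(f\ZI_B)(x)\|>\lambda\langle f\rangle_B\}
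\le(\ZL_0/\lambda)^{1/\rho}\mu(B).
\]
\item[T1)] For every ball $B$ and every $f$,
\[
\OSC_B\big(T(f\ZI_{X\setminus B^*})\big)\le\ZL_1\langle f\rangle_B^*.
\]
\item[T2)] Every ball $A$ with $A^*\ne X$ lies in a ball $B\ne A$ such that, for
every $f$,
\[
\|T(f\ZI_{B^*\setminus A^*})\|\le\ZL_2\langle f\rangle_{B^*}
\quad\text{a.e. on }A.
\]
\end{enumerate}
We write $C(T)=\ZL_0+\ZL_1+\ZL_2$. The truncated operator is
\begin{equation}\label{Tstar}
T^*f(x)=\sup_{Q\in\ZB,\ Q\ni x}\|T(f\ZI_{X\setminus Q^*})(x)\|.
\end{equation}
\end{definition}

The functions in \eqref{Tstar} are defined only almost everywhere, so the
supremum is taken in the lattice of measurable functions modulo null sets.
Remark \ref{Rpoint} covers the pointwise supremum for operators defined
everywhere. A constant is \emph{admissible} if it depends only on
$\ZK,r,\varrho,\rho$, and $a\lesssim b$ means that $a\le cb$ with $c$ admissible.

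\subsection{The sparse domination theorem}
Sparse bounds for Calder\'on--Zygmund operators were obtained in norm by Lerner
\cite{Ler1}, and pointwise by Conde-Alonso and Rey \cite{CoRe} and by Lerner and
Nazarov \cite{LeNa}. Lacey \cite{Lac} found a recursive stopping time proof,
which was streamlined in \cite{Ler2,LeOm} and put in abstract form in
\cite{Lor,LLO}. In these recursions sparseness comes from the nesting of dyadic
cubes. In spaces of homogeneous type, Whitney coverings can be used instead to
obtain bounds by sparse forms \cite{CDPV}.

A ball-basis comes with neither dyadic cubes nor a metric, and stopping balls
from different branches of the recursion may overlap. Karagulyan \cite{Kar1}
overcame this by pruning the tree of stopping balls, scale by scale, with two
removal procedures. His construction is also the basis of the multilinear theory
in \cite{Cao}. In \cite{Kar2} he isolated it as a set theoretic proposition and
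deduced the theorem below. To our knowledge this has remained the simplest proof
for general ball-bases. A recent Orlicz type variant of the theory is in
\cite{ShZh}.

\begin{definition}
Let $0<\gamma<1$. A family $\ZA$ of balls is \emph{$\gamma$-sparse} if there are
pairwise disjoint measurable sets $E_G\subset G$, $G\in\ZA$, with
$\mu(E_G)\ge\gamma\mu(G)$. A \emph{martingale family} is a family of measurable
sets any two of which are nested or disjoint. We write $\bar\ZA\Subset\ZA$ if
there is a bijection $G\mapsto\bar G$ from $\ZA$ onto $\bar\ZA$ with
$\bar G\subset G$.
\end{definition}

\begin{theorem}[{Karagulyan \cite[Theorem 1.1]{Kar2}}]\label{main}
Let $\ZB$ be a ball-basis of $(X,\mu)$, let $T$ be a $\BO$ operator, and let
$f\in L^r(X,\ZU)$ vanish outside a ball $B$. Put $\gamma=1/(2\ZK^2)$. There are
a ball $B'\supset B$, a $\gamma$-sparse family of balls $\ZA$ and a martingale
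family $\bar\ZA\Subset\ZA$ such that
\begin{align}
&\bigcup_{G\in\ZA}G\subset B',\qquad \mu(B')\le\ZK^4\mu(B),\label{m1}\\
&\mu\Big\{x\in X:\ \sum_{G\in\ZA}\ZI_{\bar G}(x)>\lambda\Big\}
\le 2\ZK e^{-\gamma\lambda}\mu(B),\qquad\lambda>0,\label{m2}\\
&\|Tf(x)\|+T^*f(x)\lesssim C(T)\sum_{G\in\ZA}\langle f\rangle_G\ZI_{\bar G}(x)
\quad\text{for a.e. }x\in B.\label{m3}
\end{align}
\end{theorem}

Our proof chooses the sparse family first and the tree second. Each ball $A$ has
an exceptional set $F_A$, off which the operator localized near $A$ is
controlled (Lemma \ref{Lexc}). We go through the balls roughly in decreasing
order of measure and select a ball if at least half of it is neither exceptional
for it nor already occupied. The selected ball then occupies that part
(Proposition \ref{Psel}). The resulting family is sparse by definition.

Since the selection is greedy, every ball under consideration meets the
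non-exceptional part of a selected ball of at least half its measure. Applied to
an enlargement of a selected ball, this provides a parent for it. Passing from a
ball to its parent costs one term of the sum in \eqref{m3}.

\begin{remark}
The argument needs no recursive stopping time and no pruning
\cite[Proposition 3.1]{Kar2}. It also does without the inductive construction of
the martingale family \cite[Proposition 3.2]{Kar2}, the estimates of
\cite[Section 4.2]{Kar2} and the theorem that $T^*$ is a $\BO$ operator
\cite[Theorem 4.3]{Kar2}. No outside result beyond basic measure theory is used.
\end{remark}

\begin{remark}
The proof yields slightly more than the earlier one. It gives a single sparse
family directly, whereas pruning gives a union of two. The sets $\bar G$ satisfy
$\mu(\bar G)\ge\gamma\mu(G)$. Condition T2) is used only for balls with $A^*=A$.
\end{remark}

\begin{remark}
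Several ingredients are borrowed. The lemmas of Section \ref{S2} are standard
(compare \cite[Section 2]{Kar2}). Selecting a set when half of it is still
unoccupied is the rule of C\'ordoba and Fefferman \cite{CoFe}. Conde-Alonso,
Lorist and Rey \cite[Theorem 1.5]{CLR} recently used that rule, ordering the
sets by the size of the averages, to obtain sparse bounds for maximal functions.
Lemma \ref{Lexc} is a Cotlar type estimate for Lerner's grand maximal truncation
\cite{Ler2}; compare \cite{LeOm} and \cite[Theorem 4.2]{Kar2}. The splitting of
$f$ into three parts in Lemma \ref{Lpar} follows \cite{Kar1,Kar2}. What we
believe to be new is the removal of the exceptional sets inside the selection
rule, together with the construction of the tree from below.
\end{remark}

\section{Preliminary facts on ball-bases}\label{S2}

For every ball $B$ we have $B\subset B^*\subset[B]$, so $\ZK\ge1$. If
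$A\subset B$ are balls, then $A^*\subset B^*$. Hence, for any balls $A$ and $B$,
\begin{equation}\label{hull}
A\subset B^*\quad\Longrightarrow\quad A^*\subset[B]^*\subset[[B]].
\end{equation}

\begin{lemma}\label{Lvit}
Let $h\ge0$ be integrable, and let $\ZG$ be a family of balls such that
$\mu(G)\le\int_Gh$ for all $G\in\ZG$. Then
$\mu\big(\bigcup_{G\in\ZG}G\big)\le\ZK\int_Xh$.
\end{lemma}

\begin{proof}
Choose $G_1,G_2,\ldots$ successively, for as long as possible. Among the members
of $\ZG$ disjoint from $G_1,\dots,G_{k-1}$, let $G_k$ be one whose measure is at
least half the supremum of their measures. Since $\sum_k\mu(G_k)\le\int_Xh$,
either the process stops or $\mu(G_k)\to0$. So each $G\in\ZG$ meets some $G_k$.
For the first such $k$ we have $\mu(G)\le2\mu(G_k)$, and thus $G\subset[G_k]$.
Finally, $\sum_k\mu([G_k])\le\ZK\int_Xh$.
\end{proof}

\begin{lemma}\label{Lexh}
For any ball $D$ there are balls $H_n\supset D$, $n\ge1$, such that each point
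of $X$ lies in all but finitely many $H_n$. In particular, $\mu$ is
$\sigma$-finite.
\end{lemma}

\begin{proof}
Fix $x_0\in D$. Take balls $G_n\ni x_0$ whose measures tend to the supremum,
finite or not, of the measures of all balls containing $x_0$. Each ball
containing $x_0$ lies in $[G_n]$ for all large $n$. These balls include $D$, and
they cover $X$ by B2). Put $H_n=[G_n]$ and discard finitely many terms.
\end{proof}

\section{A set theoretic selection}

\begin{proposition}\label{Psel}
Suppose that to each ball $A$ there is attached a measurable set $F_A$ with
$\mu(F_A)\le\mu(A)/4$. Let $B$ be a ball and
\[
\ZC=\{A\in\ZB:\ A\cap B\ne\varnothing,\ \mu(A)\le\mu(B)\}.
\]
Then there are a finite or infinite sequence $A_0=B,A_1,A_2,\ldots$ in $\ZC$ and
pairwise disjoint measurable sets $E_k$ such that
\begin{enumerate}
\item[a1)] $E_k\subset A_k\setminus F_{A_k}$ and $\mu(E_k)\ge\mu(A_k)/2$;
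\item[a2)] for every $G\in\ZC$ there is a $k$ with $G\subset A_k^*$ and
$G\not\subset F_{A_k}$;
\item[a3)] the sets $E_k$ cover almost all of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
At step $k=0,1,2,\ldots$ call a ball $A\in\ZC$ \emph{free} if
\[
\mu\Big(A\setminus\Big(F_A\cup\bigcup_{j<k}E_j\Big)\Big)\ge\frac{\mu(A)}2.
\]
If no ball is free, stop. Otherwise choose a free ball $A_k$ such that
$\mu(A)\le2\mu(A_k)$ for all free $A$, and put
\[
E_k=A_k\setminus\Big(F_{A_k}\cup\bigcup_{j<k}E_j\Big).
\]
At step $0$ all balls of $\ZC$ are free, and we take $A_0=B$. The sets $E_k$ are
disjoint and satisfy a1).

All $E_k$ lie in $B^*$, so $\sum_k\mu(A_k)\le2\ZK\mu(B)$. Thus either the
process stops or $\mu(A_k)\to0$, and in both cases no ball remains free forever.
Given $G\in\ZC$, let $k$ be the last step at which $G$ is free. Then
$\mu(G)\le2\mu(A_k)$, and $G$ meets $E_k$ because it is not free at step $k+1$.
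This gives a2).

Let $Z=B\setminus\bigcup_kE_k$. We claim that $\mu(G\cap Z)\le\frac34\mu(G)$ for
every ball $G$. If $G\in\ZC$, then $G$ ceases to be free, so
$\mu(G\cap Z)\le\mu(G)/2+\mu(F_G)$. If $G\notin\ZC$, then either $G$ misses $B$,
or $\mu(G)>\mu(B)\ge2\mu(B\setminus E_0)\ge2\mu(Z)$. This proves the claim.

Now take by B3) a union of balls $U$ with $\mu(Z\bigtriangleup U)<\varepsilon$.
By the claim, Lemma \ref{Lvit} applies to these balls with
$h=4\cdot\ZI_{U\setminus Z}$. Therefore
$\mu(Z)\le\mu(U)+\varepsilon\le(4\ZK+1)\varepsilon$, and a3) follows.
\end{proof}

\section{Truncations of $\BO$ operators}

We treat $T$ and $T^*$ together by setting
\[
\Gamma f=\max\{\|Tf\|,\,T^*f\}.
\]
This operator is sublinear. It satisfies T2) with the same balls and the same
constant as $T$, as one sees by applying T2) to the functions
$f\ZI_{X\setminus Q^*}$.

If $u\in L^r(X,\ZU)$ vanishes outside a ball $D$, then
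\begin{equation}\label{weak}
\mu\Big\{x\in X:\ \|Tu(x)\|>\ZL_0\,s^{-\rho}\Big(\int_X\|u\|^r\Big)^\varrho\Big\}
\le s,\qquad s>0.
\end{equation}
Indeed, apply T0) on the balls $H_n$ of Lemma \ref{Lexh} with
$\lambda=\ZL_0(\mu(H_n)/s)^\rho$ and use Fatou's lemma. (If $\ZL_0=0$, then T0)
gives $Tu=0$ a.e.)

\begin{lemma}\label{Lexc}
Let $g\in L^r(X,\ZU)$ vanish outside a ball, let $s>0$, and put
$t=s^{-\rho}\big(\int_X\|g\|^r\big)^\varrho$. There is a measurable set
$F=F(g,s)$ with $\mu(F)\le s$ such that
\begin{equation}\label{e1}
\Gamma g\lesssim C(T)\,t\quad\text{a.e. on }X\setminus F,
\end{equation}
and every ball $G\not\subset F$ satisfies
\begin{equation}\label{e2}
\langle g\rangle_{G^*}\lesssim t,\qquad
\Gamma(g\ZI_{X\setminus G^*})\lesssim C(T)\,t\quad\text{a.e. on }G.
\end{equation}
\end{lemma}

\begin{proof}
Put $J=\int_X\|g\|^r$ and $\sigma=s/(4\ZK^3)$, so that
$\sigma^{-\rho}J^\varrho\lesssim t$. Define
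\[
W=\{\|Tg\|>\ZL_0\sigma^{-\rho}J^\varrho\},\qquad
h=2\ZK^2\,\ZI_W+\sigma J^{-1}\|g\|^r,
\]
omitting the last term if $J=0$. By \eqref{weak} we have $\mu(W)\le\sigma$, so
$\int_Xh\le3\ZK^2\sigma$. Let $F$ be the union of $W$ and all balls $H$ with
$\mu(H)\le\int_Hh$. Lemma \ref{Lvit} gives $\mu(F)\le\sigma+3\ZK^3\sigma\le s$.
A ball $H\not\subset F$ has $\int_Hh<\mu(H)$. Since $\varrho\ge\rho$, it
therefore satisfies
\begin{equation}\label{good}
\mu(H\cap W)<\frac{\mu(H)}{2\ZK^2},\qquad
\langle g\rangle_H\le J^{\varrho-\rho}
\Big(\frac1{\mu(H)}\int_H\|g\|^r\Big)^\rho
\le\sigma^{-\rho}J^\varrho\lesssim t.
\end{equation}

Fix a ball $G\not\subset F$. Then \eqref{good} holds for all balls $H\supset G$.
In particular, $\langle g\rangle_{G^*}\le\ZK^\rho\langle g\rangle_{[G]}\lesssim t$.
It remains to show that for every ball $Q$ meeting $G$,
\begin{equation}\label{two}
\|T(g\ZI_{X\setminus S})\|\lesssim C(T)\,t\quad\text{a.e. on }G\cap Q,
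\qquad\text{where }S=G^*\cup Q^*.
\end{equation}
Indeed, \eqref{two} bounds $T^*(g\ZI_{X\setminus G^*})$ on $G$, and its case
$Q=G$ bounds $T(g\ZI_{X\setminus G^*})$ on $G$. This gives \eqref{e2}. The case
$Q=G$ is available for every ball that contains a point of $X\setminus F$, so it
also bounds $T^*g$ off $F$. As $W\subset F$, this gives \eqref{e1}.

To prove \eqref{two}, let $P$ be whichever of $G$, $Q$ has the larger measure,
and put $H=[[P]]$. Then $G\cup Q\subset P^*\subset S\subset H$ by \eqref{hull},
and $\mu(H)\le\ZK^2\mu(P)$. By \eqref{good}, $\mu(P\cap W)<\mu(P)/2$. By
\eqref{weak}, $\|T(-g\ZI_S)\|\lesssim\ZL_0\langle g\rangle_H\lesssim\ZL_0t$
outside a set of measure at most $\mu(P)/2$. Hence, on a subset of $P$ of
positive measure,
\[
\|T(g\ZI_{X\setminus S})\|\le\|Tg\|+\|T(-g\ZI_S)\|\lesssim\ZL_0t.
\]
Every ball $A\supset P$ has $[A]\supset P^*\supset G$, so
$\langle g\rangle_A\le\ZK^\rho\langle g\rangle_{[A]}\lesssim t$. Since
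$g\ZI_{X\setminus S}$ vanishes on $P^*$, condition T1) gives
\[
\OSC_P\big(T(g\ZI_{X\setminus S})\big)\le\ZL_1\langle g\rangle_P^*\lesssim\ZL_1t.
\]
The last two displays give the bound \eqref{two} a.e. on $P$, which contains
$G\cap Q$.
\end{proof}

\begin{remark}\label{Rpoint}
Suppose that the functions $Tf$ are defined everywhere, and that sublinearity,
T1) and T2) hold without exceptional null sets. Then the proof gives \eqref{two}
at every point of $G\cap Q$. So Lemma \ref{Lexc}, and with it the next section,
is also valid for the pointwise supremum in \eqref{Tstar}.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{The sparse family}
For each ball $A$ let
\[
F_A=F\big(f\ZI_{[[A]]},\,\mu(A)/4\big)
\]
be the set given by Lemma \ref{Lexc}. Since $\mu([[A]])\le\ZK^2\mu(A)$, the
corresponding number $t$ satisfies $t\lesssim\langle f\rangle_{[[A]]}$. Apply
Proposition \ref{Psel} to these sets and the ball $B$. Let $\ZA$ be the set of
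the balls $[[A_k]]$, and call $R=[[B]]\in\ZA$ the root. Different indices may
give the same ball, so for $D\in\ZA$ we put
\[
E_D=\bigcup_{k:\ [[A_k]]=D}E_k,\qquad D^\circ=\bigcup_{k:\ [[A_k]]=D}[A_k].
\]
Then $E_D\subset D^\circ\subset D$. The sets $E_D$ are pairwise disjoint subsets
of $B^*$, and $\mu(E_D)\ge\gamma\mu(D)$ by a1). Thus $\ZA$ is $\gamma$-sparse
and $\sum_{D\in\ZA}\mu(D)<\infty$. Moreover, a1) and \eqref{e1} give
\begin{equation}\label{start}
\Gamma(f\ZI_D)\lesssim C(T)\langle f\rangle_D\quad\text{a.e. on }E_D.
\end{equation}

All balls of $\ZA$ meet $B$ and have measure at most $\ZK^2\mu(B)$. Let $M$ be
one of largest measure. Then $\mu(B)\le\mu(R)\le\mu(M)$, so $B\subset[M]$. Hence
every ball of $\ZA$ meets $[M]$ and lies in $B'=[[M]]$. This proves \eqref{m1}.

\subsection{The parent of a ball}

\begin{lemma}\label{Lpar}
For each $D\in\ZA\setminus\{R\}$ there is a ball $D'\in\ZA$ such that
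\begin{equation}\label{step}
\Gamma(f\ZI_{D'})\le\Gamma(f\ZI_D)+c\,C(T)\langle f\rangle_{D'}
\quad\text{a.e. on }D^\circ,
\end{equation}
where $c$ is admissible. Moreover, if $D'\ne R$, then $D\subset(D')^\circ$ and
$D\ne D'$.
\end{lemma}

\begin{proof}
We first choose a ball $G\supset D$. If $D^*=D\ne X$, let $G\supsetneq D$ be the
ball provided by T2). Otherwise let $G=D$. In both cases $G^*\supsetneq D$
unless $D=X$, and
\begin{equation}\label{ring}
\Gamma(f\ZI_{G^*\setminus D})\lesssim C(T)\langle f\rangle_{G^*}
\quad\text{a.e. on }D^\circ.
\end{equation}
In the first case \eqref{ring} is T2). In the second case let $P=[A_k]$ be one
of the balls forming $D^\circ$. Apply Lemma \ref{Lexc} to
$f\ZI_{D^*\setminus D}$, which vanishes on $P^*\subset D$, with $s=\mu(P)/2$.
The exceptional set is too small to contain $P$, and
$t\lesssim\langle f\rangle_{D^*}$ because $\mu(D^*)\le\ZK^2\mu(P)$. So
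\eqref{e2} gives \eqref{ring} on $P$.

Next we choose an index $m$ and set $D'=[[A_m]]$, $g=f\ZI_{D'}$.
\begin{itemize}
\item If $\mu(G)\ge\mu(B)$, take $m=0$. Then $D'=R$, $g=f$, and $F_B$ is too
small to contain $G$.
\item If $\mu(G)<\mu(B)$, then $G\in\ZC$ and $D\ne X$. Take $m$ from a2). Then
$D\subset G\subset A_m^*\subset(D')^\circ$, and $D\subsetneq G^*\subset D'$ by
\eqref{hull}.
\end{itemize}
In both cases $G\not\subset F_{A_m}$ and $g=f$ on $G^*$. By sublinearity,
\[
\Gamma g\le\Gamma(f\ZI_D)+\Gamma(f\ZI_{G^*\setminus D})
+\Gamma(g\ZI_{X\setminus G^*}).
\]
By \eqref{e2}, the last term is $\lesssim C(T)\langle f\rangle_{D'}$ a.e. on
$G$, and $\langle f\rangle_{G^*}=\langle g\rangle_{G^*}\lesssim\langle f\rangle_{D'}$.
Together with \eqref{ring}, this gives \eqref{step}.
\end{proof}

\subsection{The martingale family and the estimates}
Write $\pr(D)=D'$, and call $D,\pr(D),\pr^2(D),\ldots$ the \emph{chain} of $D$.
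Until it reaches $R$, the chain is strictly increasing. As the measures of the
balls of $\ZA$ are summable, it reaches $R$ after finitely many steps, and it
ends there. For $G\in\ZA$ define
\[
\bar G=\bigcup\{E_D:\ G\text{ belongs to the chain of }D\}.
\]
Then $E_G\subset\bar G\subset G^\circ\subset G$. The middle inclusion follows
from Lemma \ref{Lpar} if $G\ne R$, and from $E_D\subset[B]\subset R^\circ$ if
$G=R$.

If $\bar G$ meets $\bar H$, then $G$ and $H$ lie in a common chain. One of them
is then in the chain of the other, so $\bar G$ and $\bar H$ are nested. If
$\bar G=\bar H$, then each of $G$, $H$ is in the chain of the other, so $G=H$.
Thus $\bar\ZA=\{\bar G:\ G\in\ZA\}$ is a martingale family and
$\bar\ZA\Subset\ZA$.

On $E_D$ the function $N=\sum_{G\in\ZA}\ZI_{\bar G}$ equals the number of balls
in the chain of $D$, and off these sets it vanishes. So for $n\ge1$ the set
$\{N\ge n\}$ is the disjoint union of the sets $\bar G$ over those $G$ whose
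chain has exactly $n$ balls. Removing $E_G$ from each of them leaves
$\{N\ge n+1\}$. Since $\mu(E_G)\ge\gamma\mu(\bar G)$, we obtain
\[
\mu\{N\ge n+1\}\le(1-\gamma)^n\mu\{N\ge1\}\le\ZK(1-\gamma)^n\mu(B),
\qquad n\ge0.
\]
Taking $n=\lfloor\lambda\rfloor$ and using $\gamma\le1/2$, we get \eqref{m2}.

Finally, by a3), almost every $x\in B$ lies in some $E_D$. Let
$D=D_0,D_1,\dots,D_n=R$ be the chain of $D$. Then
$x\in\bar D_j\subset D_j^\circ$ for all $j$. Outside the countably many null
sets in \eqref{start} and \eqref{step}, these inequalities give
\begin{align*}
\Gamma f(x)=\Gamma(f\ZI_{D_n})(x)
&\le\Gamma(f\ZI_{D_0})(x)+c\,C(T)\sum_{j=1}^n\langle f\rangle_{D_j}\\
&\lesssim C(T)\sum_{j=0}^n\langle f\rangle_{D_j}
=C(T)\sum_{G\in\ZA}\langle f\rangle_G\ZI_{\bar G}(x).
\end{align*}
This proves \eqref{m3}, and with it the theorem. \qed

\end{document}
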